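\documentclass[10pt,onecolumn,journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{definition}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{exam}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Field Size of Linear Locally Repairable Codes with Prescribed Local Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns linear locally repairable codes of length $n$ and dimension $k$ whose disjoint repair groups carry MDS codes fixed in advance. Ernvall, Westerb\"ack, Hollanti and Freij proved that, over a very large field $\F_q$, a random generator matrix joins any such local codes into a code of the largest possible minimum distance. For fixed locality parameters $(r,\delta)$, it is shown here that their distribution needs exponentially large fields, and that another distribution succeeds over fields of polynomial size. The degree of the polynomial is then proved to be optimal. Namely, suppose that the groups have equal size and that $(r-2)(\delta-3)\geq 4$. Every field with $q\geq Cn^{r-1}$ suffices for all local codes and all $k$. If $r$ divides $k$ and the distance is linear in $n$, then almost no choice of local codes can be joined optimally when $C\leq q\leq c(n/\ln n)^{r-1}$. For $\delta>2r$, the optimal exponent is found for every residue of $k$ modulo $r$.
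\end{abstract}

\section{Introduction}

\subsection{Locally Repairable Codes}

A storage system with local repair uses short codes against frequent failures and one long code against rare ones. We ask how large the field has to be when the short codes are chosen first.

A linear code of length $n$, dimension $k$ and minimum distance $d$ is a \emph{locally repairable code (LRC)} with \emph{all-symbol $(r,\delta)$-locality} if every coordinate lies in a set of at most $r+\delta-1$ coordinates on which the code has minimum distance at least $\delta$. By \cite{Gopalan,Prakash}, such a code satisfies
\begin{equation}\label{eq:singleton}
d\leq n-k+1-\left(\left\lceil k/r\right\rceil-1\right)(\delta-1).
\end{equation}
We always assume that $\delta\geq2$, and we abbreviate
\[
t=\delta-1,\qquad s=r+t.
\]

Our setting is that of \cite[Section IV]{EWHF}. The coordinates are split into $a$ \emph{groups} of sizes $r_i+t$, where $1\leq r_1\leq\dots\leq r_a=r$. The $i$th group carries a \emph{local code} $L_i$ over $\F_q$, which is maximum distance separable (MDS) of dimension $r_i$. Thus $L_i$ has a unique generator matrix $M_i=(I_{r_i}|B_i)$, and no minor of $B_i$ vanishes. Given $k$ with $r<k\leq r_1+\dots+r_a$, define the integers $z$ and $j$ by
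\[
k=r_1+\dots+r_z+j,\qquad 1\leq j\leq r_{z+1}.
\]
Then $1\leq z<a$. Every $k$-dimensional subcode of $L_1\oplus\dots\oplus L_a$ has all-symbol $(r,\delta)$-locality. It also has a nonzero word that vanishes on the first $z$ groups and on $j-1$ further coordinates, so its minimum distance is at most
\[
d^*=n-k+1-zt.
\]

\begin{definition}
A \emph{completion} of $L_1,\dots,L_a$ is a $k$-dimensional subcode of $L_1\oplus\dots\oplus L_a$ with minimum distance $d^*$.
\end{definition}

We speak of \emph{equal groups} when $r_i=r$ for all $i$. In that case $n=as$, $k=zr+j$ and $d^*=n-zs-j+1$, and a completion meets \eqref{eq:singleton} with equality.

\subsection{Related Work}

Ernvall, Westerb\"ack, Hollanti and Freij \cite[Theorem IV.1]{EWHF} considered the matrix
\begin{equation}\label{eq:G}
G=(E_1M_1|\dots|E_aM_a),
\end{equation}
where the $E_i$ are independent uniformly random $k\times r_i$ matrices. They proved that, whatever the local codes are, $G$ generates a completion with probability tending to one as $q\to\infty$. Their estimate takes effect when
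\[
q>(r\delta)^{r4^r}\binom{n+(r\delta)^{(r-1)4^r}}{k-1}.
\]
The greedy construction of optimal LRCs by Song \emph{et al.} \cite{Song} uses fields of size about $\binom{n}{k-1}$. Random matrices have also been studied for the stronger property of maximal recoverability \cite{GHJY,Neri}.

Smaller fields are known to suffice for special local codes. Tamo and Barg \cite{TamoBarg} reach $q=O(n)$ with Reed--Solomon local codes on suitable evaluation sets. Closest to our question is the explicit construction of Mart\'inez-Pe\~nas and Kschischang \cite{MPK}. It gives maximally recoverable completions of all local codes that are defined over a subfield $\F_{q_0}$, provided that $q_0>a$ and $q\geq q_0^r$. They also show that the extension degree $r$ is necessary if a single outer code has to serve all these local codes. Their results do not cover general local codes over $\F_q$ itself, and they do not restrict a construction that adapts to the local codes.

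Other lower bounds on the field size appear in \cite{GXY,CaiSchwartz} for optimal LRCs and in \cite{GGY} for maximally recoverable ones. For fixed $r$ and $\delta$, these bounds grow at most linearly in $n$.

\subsection{Contributions and Organization}

For equal groups, let $Q(n,k,r,\delta)$ be the least positive integer such that all local codes over all fields with $q\geq Q(n,k,r,\delta)$ have a completion. This is the field size from which the existence statement of \cite{EWHF} holds. Fix $r$ and $\delta$ with $(r-2)(\delta-3)\geq4$. Our main result, Theorem~\ref{thm:main}, gives
\[
c\left(\frac{n}{\ln n}\right)^{r-1}\leq\max_k Q(n,k,r,\delta)\leq Cn^{r-1}.
\]
For an individual $k$ with $d^*$ linear in $n$, it gives
\begin{equation}\label{eq:gamma}
Q(n,k,r,\delta)=n^{\gamma+o(1)},\qquad \gamma=\max\left\{j-1,\ \frac{zs+j-1}{zt+1}\right\},
\end{equation}
unless $s/t+1<j<2s/t$. This exception never occurs when $\delta>2r$.

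Section~\ref{sec:uniform} finds the field size at which uniform matrices $E_i$ begin to succeed, and it is exponential in $n$.

Section~\ref{sec:construction} replaces the uniform distribution by one that works over polynomial fields, for all $r$ and $\delta$. Every sufficiently large field is allowed if at most $z$ groups are smaller than $s$. Arbitrary group sizes are handled over fields with a suitable subfield. The idea of combining Reed--Solomon outer codes with independent random inner maps is due to Thommesen \cite{Thommesen}. What keeps our field small is that the groups on which a word vanishes can be divided out before the union bound is taken.

Section~\ref{sec:lower} proves the lower bounds by showing that there are far fewer completions than choices of local codes. The count uses hypergraph containers \cite{BMS,ST}. It follows the scheme that was applied to arcs and general position sets in \cite{RW,Nenadov,CLNZ,CNYZ} and to evasive sets in \cite{LNZ}. The supersaturation estimate that we need is proved in full. Section~\ref{sec:exponent} combines the two bounds.

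\section{Uniformly Random Generator Matrices}\label{sec:uniform}

Call a set of coordinates \emph{free} if, within each group, the columns of the local generator matrix that it selects are linearly independent. The following proposition shows that a better analysis of the distribution in \cite{EWHF} cannot lead to polynomial fields.

\begin{proposition}\label{prop:uniform}
Fix $r\geq2$, $\delta\geq2$ and $\epsilon>0$. Consider equal groups with $n\to\infty$, $\epsilon a\leq z\leq(1-\epsilon)a$ and $q\geq2n$, and put
\[
\Lambda=\frac{1}{q}\binom{a}{z}n^j.
\]
For uniform $E_1,\dots,E_a$, the probability that \eqref{eq:G} generates a completion tends to $1$ if $\Lambda\to0$, and to $0$ if $\Lambda\to\infty$.
\end{proposition}
\begin{IEEEproof}
Pick one nonzero vector $\mathbf v$ from each one-dimensional subspace of $\F_q^k$. Their number lies between $q^{k-1}$ and $2q^{k-1}$. Let $X$ count those for which $\mathbf vG$ has at least $zs+j$ zeros. Then $G$ generates a completion exactly when $X=0$. The words $\mathbf vG$ are uniform in $L_1\oplus\dots\oplus L_a$ and pairwise independent. With $\lambda=\E X$, the inequalities of Markov and Chebyshev give
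\[
1-\lambda\leq\PP(X=0)\leq1/\lambda.
\]

A word with at least $zs+j$ zeros vanishes, for some $0\leq u\leq z$, on $z-u$ whole groups and on a free set of size $us+j$ in the other groups. Each such pattern has probability $q^{-k-ut}$. Since $\binom{a}{z-u}\leq n^u\binom az$, we get
\[
\lambda\leq2\sum_{u=0}^z\binom{a}{z-u}n^{us+j}q^{-ut-1}\leq2\Lambda\sum_{u=0}^z\left(\frac{n^{s+1}}{q}\right)^u.
\]
If $\Lambda\to0$, then $q$ is exponential in $n$, and so $\lambda\to0$.

Next, prescribe $z$ whole groups and the first coordinates of $j$ other groups. Because $r\geq2$, the probability that this is the exact zero set of $\mathbf vG$ is at least $q^{-k}(1-s/q)^a\geq q^{-k}/2$. Hence $\lambda\geq\binom az\binom{a-z}{j}/(2q)$, which tends to infinity with $\Lambda$.
\end{IEEEproof}

\section{Code Construction}\label{sec:construction}

For $u\geq0$ we write
\[
K_u=us+j,\qquad \gamma_u=\frac{K_u-1}{ut+1},\qquad \bar\gamma=\max\{j,s/t\}.
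\]
The number $\gamma_u$ is the average of $j-1$ and $s/t$ with weights $1$ and $ut$. It therefore moves monotonically from $\gamma_0=j-1$ to the limit $s/t$, and the exponent $\gamma$ in \eqref{eq:gamma} satisfies
\begin{equation}\label{eq:gammabound}
1\leq\gamma=\max_{0\leq u\leq z}\gamma_u\leq\max\{j-1,s/t\}.
\end{equation}
We also have $K_u\leq\bar\gamma(ut+1)$ and $\bar\gamma\leq r+1$.

We will use the following fact twice. If $\mathbf v\in\F_q^m$ is nonzero and $A$ is uniform in $\mathrm{GL}_m(\F_q)$, then $\mathbf vA$ is a uniform nonzero vector. The probability that it annihilates $y$ given linearly independent columns is thus
\begin{equation}\label{eq:annihilate}
\frac{q^{m-y}-1}{q^m-1}\leq q^{-y}.
\end{equation}

\subsection{Construction}\label{subsec:construction}

In this subsection and the next, assume that $r_{z+1}=r$ and $q\geq a$. Put $N=as$ and $b=N-n=\sum_i(r-r_i)$. All the short groups are among the first $z$, so $k=zr+j-b$.

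Pad the $i$th group with $r-r_i$ \emph{auxiliary} coordinates, and give it the $r\times s$ local generator matrix
\[
\widetilde M_i=\begin{pmatrix}M_i&0\\0&I_{r-r_i}\end{pmatrix}.
\]
Free subsets of the $N$ padded coordinates are defined by means of these matrices. Let $\mathcal F_u$ be the space of vectors of polynomials $f=(f_1,\dots,f_r)\in\F_q[x]^r$ with
\[
\deg f_l\leq u\quad(l\leq j),\qquad \deg f_l\leq u-1\quad(l>j),
\]
where a polynomial of negative degree is zero. Its dimension is $ur+j$.

Fix distinct elements $x_1,\dots,x_a\in\F_q$, and choose $A_1,\dots,A_a\in\mathrm{GL}_r(\F_q)$ independently and uniformly. Define
\[
\mathbf c(f)=\bigl(f(x_1)A_1\widetilde M_1\,|\dots|\,f(x_a)A_a\widetilde M_a\bigr)\in\F_q^N.
\]
The $f\in\mathcal F_z$ for which $\mathbf c(f)$ vanishes on all auxiliary coordinates form a space of dimension at least $zr+j-b=k$. Let $V$ be any $k$-dimensional subspace of it. The code $\mathcal C$ consists of the words $\mathbf c(f)$, $f\in V$, with the auxiliary coordinates deleted. It is a subcode of $L_1\oplus\dots\oplus L_a$, so it is again generated by a matrix of the form \eqref{eq:G}.

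\subsection{The Minimum Distance of the Code}

For $0\leq u\leq z$ and a free set $Y$ of size $K_u$, let $\mathcal B_{u,Y}$ be the following event: there is an $f\in\mathcal F_u$ such that $\mathbf c(f)$ vanishes on $Y$, although $f(x_i)\neq\mathbf0$ for every group $i$ that meets $Y$. This event is determined by the matrices $A_i$ of the groups that meet $Y$. Up to scalars there are at most $2q^{ur+j-1}$ candidates for $f$, so \eqref{eq:annihilate} gives
\begin{equation}\label{eq:bad}
\PP(\mathcal B_{u,Y})\leq2q^{ur+j-1}q^{-K_u}=2q^{-ut-1}.
\end{equation}

\begin{lemma}\label{lem:distance}
If none of the events $\mathcal B_{u,Y}$ occurs, then $\mathcal C$ is a completion.
\end{lemma}
\begin{IEEEproof}
Let $f\in V$ be nonzero, and let $Z=\{i: f(x_i)=\mathbf0\}$. By the degree bounds, $u=z-|Z|\geq0$ and
\[
f=g\cdot\prod_{i\in Z}(x-x_i)\qquad\text{with }g\in\mathcal F_u.
\]
Consider a group $i\notin Z$. There $\mathbf c(f)$ is a nonzero multiple of $\mathbf c(g)$, so the two words have the same zeros. Since $f\in V$, we have $f(x_i)A_i=(\mathbf y|\mathbf0)$ with $\mathbf0\neq\mathbf y\in\F_q^{r_i}$. The zeros in this group are therefore the auxiliary coordinates and at most $r_i-1$ others.

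It follows that the zeros of $\mathbf c(f)$ outside the groups of $Z$ form a free set. If this set had a subset $Y$ of size $K_u$, then $g$ would witness $\mathcal B_{u,Y}$. So $\mathbf c(f)$ has at most $(z-u)s+K_u-1=zs+j-1$ zeros. After the $b$ auxiliary zeros are deleted, at most $k-1+zt=n-d^*$ remain. As $d^*>0$, the encoding is injective on $V$, and the minimum distance is $d^*$.
\end{IEEEproof}

\begin{thm}\label{thm:upper}
Suppose that $r_{z+1}=r$, and let $L_1,\dots,L_a$ be arbitrary local codes over $\F_q$.
\begin{enumerate}[(i)]
\item If $q\geq N^{\bar\gamma}$, then $\mathcal C$ is a completion with probability at least $1-4N^{\bar\gamma}/q$.
\item If $q\geq22s(2N)^\gamma$, then a completion exists.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
In both cases $q\geq a$, so the construction applies. For (i), Lemma~\ref{lem:distance} and \eqref{eq:bad} bound the probability of failure by
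\[
\sum_{u=0}^z\frac{2N^{K_u}}{K_u!\,q^{ut+1}}\leq\sum_{u=0}^z\frac{2}{K_u!}\left(\frac{N^{\bar\gamma}}q\right)^{ut+1}\leq2(e-1)\frac{N^{\bar\gamma}}{q}.
\]

For (ii), we use the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}. Call two events neighbours if they involve a common $A_i$. The lemma says that all the events can be avoided if there are weights $w(\mathcal B)\in[0,1)$ with $\PP(\mathcal B)\leq w(\mathcal B)\prod(1-w(\mathcal B'))$, the product running over the neighbours $\mathcal B'$ of $\mathcal B$.

Take $w(\mathcal B_{u,Y})=2^{K_u+1}q^{-ut-1}$. At most $sN^{K_u-1}/(K_u-1)!$ sets of size $K_u$ meet a given group, and $K_u-1\leq\gamma(ut+1)$. The events that involve a given $A_i$ thus have total weight at most
\[
4s\sum_{u=0}^z\frac{1}{(K_u-1)!}\left(\frac{(2N)^\gamma}{q}\right)^{ut+1}\leq\frac{4e}{22}<\frac12.
\]
The product of $1-w(\mathcal B')$ over these events is therefore at least $1/2$. Since $\mathcal B_{u,Y}$ involves at most $K_u$ matrices, the product over its neighbours is at least $2^{-K_u}$. The required inequality now follows from \eqref{eq:bad}.
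\end{IEEEproof}

\begin{exam}
The codes of \cite[Section III-A]{EWHF} have at most one group of size less than $s$. Since $z\geq1$, Theorem~\ref{thm:upper} applies to them, with $N<n+s$. For fixed $r$ and $\delta$, their minimum distance is hence attained, with any local codes, as soon as $q$ exceeds a constant multiple of $n^{\max\{r-1,\,s/t\}}$.
\end{exam}

\subsection{Groups of Arbitrary Sizes}

We now drop the assumption $r_{z+1}=r$. The factor that is divided out will no longer be constant on a group, and we use a subfield to limit its possible values.

\begin{thm}\label{thm:unequal}
Let the group sizes and the local codes over $\F_q$ be arbitrary. Suppose that $\F_q$ has a subfield $\F_{q_0}$ with $q_0\geq n$ and $q\geq q_0^{r\bar\gamma+1}$. Fix disjoint sets $P_i\subseteq\F_{q_0}$ with $|P_i|=r_i$, and choose $A_i\in\mathrm{GL}_{r_i}(\F_q)$ independently and uniformly. With probability at least $1-7/q_0$, the words
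\[
\bigl(f(P_1)A_1M_1\,|\dots|\,f(P_a)A_aM_a\bigr),\qquad f\in\F_q[x],\quad\deg f<k,
\]
form a completion. Here $f(P_i)$ is the vector of values of $f$ on $P_i$.
\end{thm}
\begin{IEEEproof}
Suppose that the word of some $f\neq0$ has at least $k+zt$ zeros. Let $Z=\{i:f(P_i)=\mathbf0\}$, and put
\[
u=z-|Z|,\qquad m=k-\sum_{i\in Z}r_i,\qquad w=m+ut.
\]
Then $m\geq1$, and hence $u\geq0$. As the $r_i$ are nondecreasing, $m\leq ur+j$, so $w\leq K_u\leq\bar\gamma(ut+1)$. Outside the groups of $Z$ the word has at least $w$ zeros, and these form a free set. Let $Y$ consist of $w$ of them.

Write $f=\pi g$, where $\pi$ is the monic polynomial with simple roots at $\bigcup_{i\in Z}P_i$, and $\deg g<m$. For a group $i$ that meets $Y$, the nonzero vector $f(P_i)$ is the coordinatewise product of $g(P_i)$ and $\pi(P_i)\in(\F_{q_0}^*)^{r_i}$. Up to a scalar, $\pi(P_i)$ has at most $q_0^{r-1}$ possible values.

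For given $u$ and $m$, take a union bound over $Y$, over $g$ up to a scalar, and over these values for the at most $w$ groups that meet $Y$. By \eqref{eq:annihilate}, the result is at most
\[
\binom nw\cdot2q^{m-1}\cdot q_0^{(r-1)w}\cdot q^{-w}\leq\frac{2q_0^{rw}}{w!\,q^{ut+1}}\leq\frac{2}{m!\,q_0^{ut+1}}.
\]
The sum over $m\geq1$ and $u\geq0$ is at most $4(e-1)/q_0<7/q_0$. Outside this event, every nonzero $f$ gives a word of weight at least $d^*$.
\end{IEEEproof}

In characteristic $p$, the hypothesis is met by a field with at most $(pn)^{r^2+r+1}$ elements. Thus all the parameters of \cite[Theorem IV.1]{EWHF} are covered by fields of polynomial size.

\section{Lower Bounds on the Field Size}\label{sec:lower}

\subsection{Some Facts on Points and Hyperplanes}

In this subsection, fix integers $3\leq\kappa\leq K$ and a number $\epsilon>0$, and put
\[
h=\kappa-1,\qquad\beta=\frac{K-h}{K-1}<1.
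\]
A \emph{point} is a one-dimensional subspace of $\F_q^\kappa$, and a \emph{hyperplane} is an $h$-dimensional one. Subspaces are identified with their sets of points. Our aim is to count the sequences of points in which no $K$ entries lie on a hyperplane.

We use the container lemma of \cite{BMS,ST} in the form given by Nenadov and Pham.

\begin{lemma}[{\cite[Lemma 2.1]{NP}}]\label{lem:container}
For every $K$ and $c>0$ there is a $\sigma>0$ with the following property. Let $\mathcal H$ be a family of $K$-subsets of a finite set $W$, and let $0<p\leq1$. Suppose that some random member $Y$ of $\mathcal H$ satisfies $\PP(S\subseteq Y)\leq cp^{|S|-1}/|W|$ for all nonempty $S\subseteq W$. Then, for every $I\subseteq W$ that contains no member of $\mathcal H$, there are a set $J\subseteq I$ and a set $W'\subseteq W$ determined by $J$ such that
\[
|J|\leq Kp|W|,\qquad|W'|\leq(1-\sigma)|W|,\qquad I\subseteq W'\cup J.
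\]
\end{lemma}

The next lemma supplies the random set $Y$. We obtain it by spanning a hyperplane with random points and then sampling more points inside that hyperplane. The difficulty is that the new points might concentrate on a smaller subspace, and Steps 1 and 2 of the proof serve to control this.

\begin{lemma}\label{lem:spread}
There is a constant $c_1=c_1(\kappa,K,\epsilon)$ such that the following holds for $q\geq c_1$. Every set $W$ of at least $q^{1+\epsilon}$ points has a random $K$-subset $Y$, always contained in a hyperplane, such that
\[
\PP(S\subseteq Y)\leq c_1q^{\beta(|S|-1)}|W|^{-|S|}\qquad\text{for all nonempty }S\subseteq W.
\]
\end{lemma}
\begin{IEEEproof}
Choose a constant $T\geq1$ so large that
\begin{equation}\label{eq:T}
he^{h^2}\left(2e^{-\epsilon T}\right)^{1/h}\leq2^{-K-2},
\end{equation}
and put $\eta=e^{-2\kappa T}/4$ and $\tau=T/\ln q$. We take $q$ large, so that in particular $\tau\leq1$. Let $\mu$ be the uniform probability measure on $W$.

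If some hyperplane $H$ has $\mu(H)\geq\eta$, let $Y$ be a uniform $K$-subset of $H\cap W$. Then $\PP(S\subseteq Y)\leq(K/(\eta|W|))^{|S|}$, which is enough. From now on, assume that every proper subspace has measure less than $\eta$.

For a subspace $U$ and points $x,y$, write $Ux$ and $Uxy$ for their spans, and define
\[
[y|U]=\mu(Uy\setminus U).
\]
For $y\in W$, this number is zero if $y\in U$ and is at least $q^{-\kappa}$ otherwise. Let $X_1,\dots,X_h$ be independent points with law $\mu$. Let $F_i$ be the span of the first $i$ of them, and put
\[
\Psi_i=\E\bigl([X_i|F_{i-1}]^\tau\bigr)\qquad(1\leq i\leq h).
\]
Since $\PP(X_i\in F_{i-1})<\eta$, we have $\Psi_i\geq e^{-\kappa T}/2$.

\emph{Step 1: $\Psi_i^2\leq2\Psi_{i-1}\Psi_{i+1}$ for $2\leq i<h$.}
Write $U=F_{i-2}$ and $(x,x',y)=(X_{i-1},X_i,X_{i+1})$. Define
\[
R=\frac{[y|Ux]\,[y|Ux']}{[y|U]},
\]
with $R=0$ if $y\in U$. Then $R^\tau\leq e^{\kappa T}$. Let $\mathcal I$ be the event that $x\notin Ux'$ and $y\notin Uxx'$. Its probability is at least $1-2\eta$.

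Condition on $U$, $x$, $x'$ and the subspace $D=Uxy$. These data determine both $[y|Uxx']$ and whether $\mathcal I$ holds. Suppose that it holds. Then $y$ has the law $\mu$ conditioned on $D\setminus Ux$, a set of measure $[y|Ux]$. This set is partitioned into classes of the form $Uv\setminus U$. On such a class, $[\,\cdot\,|U]$ equals the measure of the class and $[\,\cdot\,|Ux']$ is constant. The conditional expectation of $R$ is therefore
\[
\sum_v[v|Ux'],
\]
with one representative $v$ from each class that meets $W$.

Each representative lies outside $Uxx'$. Hence $Ux'v\cap Uxx'=Ux'$, which shows that $x\notin Ux'v$ and that
\[
Ux'v\setminus Ux'\subseteq Uxx'y\setminus Uxx'.
\]
For distinct representatives $v,v'$, the sets on the left are disjoint. Otherwise $Ux'v=Ux'v'$ would contain $Uvv'=D$, and hence $x$. So the conditional expectation of $R$ is at most $[y|Uxx']$. By Jensen's inequality and the choice of $\eta$,
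\[
\Psi_{i+1}\geq\E(\one_{\mathcal I}R^\tau)\geq\E R^\tau-2\eta e^{\kappa T}\geq\E R^\tau-\Psi_{i+1}.
\]

Now let $\varphi$ be the conditional expectation of $[y|Ux]^\tau$ given only $U$ and $y$. It vanishes when $y\in U$. As $x$ and $x'$ are independent, the Cauchy--Schwarz inequality gives
\[
\E R^\tau=\E\left(\one_{y\notin U}\frac{\varphi^2}{[y|U]^\tau}\right)\geq\frac{(\E\varphi)^2}{\E([y|U]^\tau)}=\frac{\Psi_i^2}{\Psi_{i-1}}.
\]
This completes the step.

\emph{Step 2: comparing $F_{h-1}$ with $F_h$.}
We have $\Psi_1=|W|^{-\tau}\leq e^{-(1+\epsilon)T}$. With probability at least $1-\kappa\eta$, the space $F_{h-1}$ has codimension two. In that case the $q+1$ hyperplanes through it partition its complement into parts of measures $m_0,\dots,m_q$, and convexity gives $\sum_l m_l^{1+\tau}\geq(1-\eta)^2(q+1)^{-\tau}$. For large $q$ we conclude that
\[
\Psi_h\geq(1-\kappa\eta)(1-\eta)^2(q+1)^{-\tau}\geq e^{-T}/2.
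\]
In particular, $\Psi_1/\Psi_h\leq2e^{-\epsilon T}<1$.

By Step 1, the sequence $\ln\Psi_i+i^2$ is convex on $1\leq i\leq h$. Hence, for $i<h$,
\[
\Psi_i\leq e^{h^2}\left(\Psi_1/\Psi_h\right)^{(h-i)/(h-1)}\Psi_h\leq e^{h^2}\left(2e^{-\epsilon T}\right)^{1/h}\Psi_h.
\]
Since $\mu(F_{h-1})=\sum_{i<h}[X_i|F_{i-1}]$ and $\tau\leq1$, it follows from \eqref{eq:T} that
\begin{equation}\label{eq:gap}
\E\bigl(\mu(F_{h-1})^\tau\bigr)\leq\sum_{i<h}\Psi_i\leq2^{-K-2}\Psi_h,\qquad\text{whereas}\qquad\E\bigl(\mu(F_h)^\tau\bigr)\geq\Psi_h.
\end{equation}

\emph{Step 3: general position.}
Put $F=F_h$. Given $X_1,\dots,X_h$, sample $X_{h+1},\dots,X_K$ independently from $\mu$ conditioned on $F$. For $h\leq i\leq K$, let $\G_i$ be the event that any $h$ of the points $X_1,\dots,X_i$ are linearly independent. A value of $(X_1,\dots,X_i)$ that occurs on $\G_i$ has probability
\begin{equation}\label{eq:symmetric}
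|W|^{-i}\mu(F)^{-(i-h)},
\end{equation}
where $F$ is the span of all its entries. So the law of $(X_1,\dots,X_i)$ on $\G_i$ is invariant under permutations.

If $\G_h$ fails, then $F$ is spanned by $h-1$ of the first $h$ points. Therefore
\[
\E\bigl(\one_{\G_h^c}\,\mu(F)^\tau\bigr)\leq h\,\E\bigl(\mu(F_{h-1})^\tau\bigr).
\]
On $\G_i\setminus\G_{i+1}$, the point $X_{i+1}$ lies in the span of $h-1$ earlier points. By the symmetry just noted, and because $\tau\leq1$,
\[
\E\bigl(\one_{\G_i\setminus\G_{i+1}}\,\mu(F)^\tau\bigr)\leq\binom{i}{h-1}\E\left(\mu(F)^\tau\frac{\mu(F_{h-1})}{\mu(F)}\right)\leq\binom i{h-1}\E\bigl(\mu(F_{h-1})^\tau\bigr).
\]
The coefficients in these bounds add up to at most $h+\binom Kh\leq2^{K+1}$. Together with \eqref{eq:gap}, this gives
\[
\PP(\G_K)\geq\E\bigl(\one_{\G_K}\,\mu(F)^\tau\bigr)\geq\Psi_h/2\geq e^{-T}/4.
\]

\emph{Step 4: the set $Y$.}
Put $\theta=e^{-T}/(16q)$. A subspace of codimension two lies in $q+1$ hyperplanes. Conditioning on $F_{h-1}$, we see that the probability that $\G_h$ holds with $\mu(F)<\theta$ is at most $(q+1)\theta\leq e^{-T}/8$. Hence the event $\G=\G_K\cap\{\mu(F)\geq\theta\}$ has probability at least $e^{-T}/8$.

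Let $Y$ be the set $\{X_1,\dots,X_K\}$ conditioned on $\G$. Its points are distinct because $h\geq2$, and they lie on the hyperplane $F$. For $|S|=i\leq K$, symmetry and \eqref{eq:symmetric} give
\[
\PP(S\subseteq Y)\leq8e^TK^i|W|^{-i}\theta^{-\max\{i-h,0\}}.
\]
Finally, $\max\{i-h,0\}\leq\beta(i-1)$ for $1\leq i\leq K$, since the left side is convex in $i$ and equality holds at $i=1$ and $i=K$.
\end{IEEEproof}

\begin{lemma}\label{lem:count}
There is a constant $c_2=c_2(\kappa,K,\epsilon)$ such that, if $q\geq c_2$ and $m\geq c_2q^\beta\ln q$, then at most $q^{(1+\epsilon)m}$ sequences of $m$ points have no $K$ entries on a hyperplane.
\end{lemma}
\begin{IEEEproof}
For each set $W$ of at least $q^{1+\epsilon/3}$ points, fix a random subset as in Lemma~\ref{lem:spread}, applied with $\epsilon/3$. Then Lemma~\ref{lem:container} applies, with $p=\lceil q^\beta\rceil/|W|$, to the $K$-subsets of $W$ that lie on a hyperplane.

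Let $I$ be the set of entries of one of our sequences, and let $W_0$ be the set of all points. As long as $|W_l|\geq q^{1+\epsilon/3}$, apply Lemma~\ref{lem:container} to $I\cap W_l$. We obtain a set $J_l$ of at most $2Kq^\beta$ points and a set $W_{l+1}$, determined by $W_l$ and $J_l$, with
\[
|W_{l+1}|\leq(1-\sigma)|W_l|,\qquad I\cap W_l\subseteq W_{l+1}\cup J_l.
\]
The process stops after $O(\ln q)$ rounds. The union of the last $W_l$ and all the sets $J_l$ contains $I$, and for large $q$ it has at most $q^{1+2\epsilon/3}$ points. This union is determined by the list of the sets $J_l$. There are $q^{O(q^\beta\ln q)}$ such lists, which is at most $q^{\epsilon m/3}$ if $c_2$ is large. Each list accounts for at most $q^{(1+2\epsilon/3)m}$ sequences.
\end{IEEEproof}

\subsection{Local Codes without a Completion}

\begin{thm}\label{thm:lower}
Fix $r$, $\delta$, $j$ and $u\geq0$. Put $\rho=j$ if $u=0$ and $\rho=r$ if $u\geq1$, and assume that $\rho t\geq2s$. Then there are constants $c,C>0$ with the following property. For equal groups with $k=zr+j$ and $z\geq u$, and for every prime power $q$ with
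\[
C\leq q\leq c\left(\frac{d^*}{\ln d^*}\right)^{\gamma_u},
\]
the proportion of the choices $(L_1,\dots,L_a)$ that have a completion is at most $2^{-(a-z)}$.
\end{thm}
\begin{IEEEproof}
Put $\kappa=ur+j$, $K=K_u$, $a'=a-z+u$ and $m=a's$. The hypothesis forces $\kappa\geq\rho\geq3$. For these values we have $\beta=1/\gamma_u$ and $m\geq d^*$. Hence Lemma~\ref{lem:count} applies with $\epsilon=1/(2s)$, provided that $c$ is small and $C$ is large.

Suppose that a completion exists. Its words that vanish on the first $z-u$ groups form a space of dimension at least $\kappa$. Choose $\kappa$ independent words in this space and delete those groups. This gives a $\kappa\times m$ matrix $G'$. A nontrivial combination of its rows has at most
\[
zs+j-1-(z-u)s=K-1
\]
zeros, so any $K$ columns of $G'$ span $\F_q^\kappa$.

We claim that the $s$ columns of each remaining group are nonzero and have rank $\rho$. If $u=0$, this holds because any $j$ columns are independent. If $u\geq1$, suppose that some group has rank less than $r$. As $a'\geq u+1$, we can add to it $u-1$ other groups and $j$ further columns. We obtain $K$ columns of rank less than $\kappa$, a contradiction. So the rows of each group span the whole local code, which has no zero coordinate. This proves the claim.

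The columns of $G'$ thus define a sequence of $m$ points with no $K$ entries on a hyperplane. By Lemma~\ref{lem:count}, there are at most $q^{(s+1/2)a'}$ such sequences. Fix one of them and consider a remaining group $i$. Its columns are known up to nonzero scalars, which leaves at most $q^{s-1}$ possibilities for their row space. The code $L_i$ is an $r$-dimensional subspace of $\F_q^s$ containing this $\rho$-dimensional row space. By the usual bound on Gaussian binomial coefficients, there are at most $4q^{(r-\rho)t}$ such subspaces. Altogether, the last $a'$ local codes can be chosen in at most
\[
\left(4q^{2s-1/2+(r-\rho)t}\right)^{a'}\leq\left(4q^{rt-1/2}\right)^{a'}
\]
ways, whatever the other local codes are.

For large $q$, at least half of all $r\times t$ matrices have no vanishing minor. Each local code therefore has at least $q^{rt}/2$ possible values. The proportion in question is at most $(8/\sqrt q)^{a'}$, which is at most $2^{-(a-z)}$ once $q\geq256$.
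\end{IEEEproof}

\begin{remark}
Some hypothesis on $\delta$ is needed in Theorem~\ref{thm:lower}. For $\delta=2$, any two local codes of the same length differ only by a scaling of the coordinates. If $r\mid k$, the codes of \cite{TamoBarg} then provide completions for all local codes whenever $q>n$ and $q\equiv1\pmod{r+1}$.
\end{remark}

\section{The Optimal Exponent}\label{sec:exponent}

\begin{thm}\label{thm:main}
Fix $\epsilon>0$ and $r,\delta$ with $(r-2)(\delta-3)\geq4$. For equal groups and $n\to\infty$, the following statements hold uniformly in $k$, where $Q=Q(n,k,r,\delta)$.
\begin{enumerate}[(i)]
\item For every $k$ we have $Q=O(n^\gamma)$ and $\gamma\leq r-1$.
\item If $d^*\geq\epsilon n$ and $j\geq2s/t$, then $\gamma=j-1$ and $Q=\Omega\bigl((n/\ln n)^{\gamma}\bigr)$. The condition on $j$ holds whenever $r\mid k$, and then $\gamma=r-1$.
\item If $d^*\geq\epsilon n$ and $j\leq s/t+1$, then $\gamma=(zs+j-1)/(zt+1)$ and $Q=n^{\gamma+o(1)}$.
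\end{enumerate}
In particular, if $\delta>2r$, then $Q=n^{\gamma+o(1)}$ for all $k$ with $d^*\geq\epsilon n$.
\end{thm}
\begin{IEEEproof}
The hypothesis is equivalent to $rt\geq2s$, so $s/t\leq r/2\leq r-1$. Part (i) follows from Theorem~\ref{thm:upper}(ii) and \eqref{eq:gammabound}.

Whenever Theorem~\ref{thm:lower} applies and $n$ is large, we may take for $q$ the largest power of two in its range. Some local codes over this field have no completion. If $d^*\geq\epsilon n$, we obtain
\begin{equation}\label{eq:Qlower}
Q=\Omega\bigl((n/\ln n)^{\gamma_u}\bigr).
\end{equation}

In case (ii) we have $j-1\geq j/2\geq s/t$, so $\gamma=\gamma_0$. Since $jt\geq2s$, the bound \eqref{eq:Qlower} holds with $u=0$.

In case (iii) the sequence $\gamma_u$ is nondecreasing with limit $s/t$, so $\gamma=\gamma_z$. Given $\xi>0$, fix $u_0\geq1$ with $\gamma_{u_0}\geq s/t-\xi$. Since $rt\geq2s$, the bound \eqref{eq:Qlower} holds with $u=\min\{z,u_0\}\geq1$, and for this value $\gamma_u\geq\gamma-\xi$. Together with (i), this proves (iii).

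Finally, if $\delta>2r$, then $1<s/t\leq3/2$. So $j\leq2$ falls under (iii), and $j\geq3$ falls under (ii).
\end{IEEEproof}

\begin{exam}
Let $r=6$ and $\delta=4$, so that $n=9a$, and take $k=6z+j$ with $z=\lfloor a/2\rfloor$. By Proposition~\ref{prop:uniform}, uniform matrices begin to succeed only at $q=2^{n/9+O(\ln n)}$. By Theorem~\ref{thm:main}, the field size that is really needed is $n^{3+o(1)}$ for $j=1,2,3,4$, and $n^{5+o(1)}$ for $j=6$. For $j=5$, Theorem~\ref{thm:lower} with $u=1$ and Theorem~\ref{thm:upper} place the exponent between $13/4$ and $4$.
\end{exam}

\section{Conclusion}

For fixed $r$ and $\delta$, the minimum distance guaranteed in \cite{EWHF} can be reached by random generator matrices over fields of polynomial size, whichever local MDS codes are prescribed. For equal groups and $(r-2)(\delta-3)\geq4$, the field size that serves all dimensions and all local codes is $n^{r-1}$, up to a power of $\ln n$. The lower bound applies to every linear construction, random or not.

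Several questions remain open. We have not determined the exponent for an individual $k$ with $s/t+1<j<2s/t$, or when $d^*$ is much smaller than $n$, or when $(r-2)(\delta-3)\leq3$. The logarithmic gap in Theorem~\ref{thm:main} also remains. Finally, when $r_{z+1}<r$ our construction needs a subfield, and we do not know whether prime fields of polynomial size suffice in that case.

\begin{thebibliography}{99}

\bibitem{Gopalan} P. Gopalan, C. Huang, H. Simitci, and S. Yekhanin, ``On the locality of codeword symbols,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, no. 11, pp. 6925--6934, 2012.

\bibitem{Prakash} N. Prakash, G. M. Kamath, V. Lalitha, and P. V. Kumar, ``Optimal linear codes with a local-error-correction property,'' in \emph{Proc. IEEE ISIT}, 2012, pp. 2776--2780.

\bibitem{EWHF} T. Ernvall, T. Westerb\"ack, C. Hollanti, and R. Freij, ``Constructions and properties of linear locally repairable codes,'' arXiv:1410.6339.

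\bibitem{Song} W. Song, S. H. Dau, C. Yuen, and T. J. Li, ``Optimal locally repairable linear codes,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 32, no. 5, pp. 1019--1036, 2014.

\bibitem{GHJY} P. Gopalan, C. Huang, B. Jenkins, and S. Yekhanin, ``Explicit maximally recoverable codes with locality,'' arXiv:1307.4150.

\bibitem{Neri} A. Neri and A.-L. Horlemann-Trautmann, ``Random construction of partial MDS codes,'' arXiv:1801.05848.

\bibitem{TamoBarg} I. Tamo and A. Barg, ``A family of optimal locally recoverable codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 8, pp. 4661--4676, 2014.

\bibitem{MPK} U. Mart\'inez-Pe\~nas and F. R. Kschischang, ``Universal and dynamic locally repairable codes with maximal recoverability via sum-rank codes,'' arXiv:1809.11158.

\bibitem{GXY} V. Guruswami, C. Xing, and C. Yuan, ``How long can optimal locally repairable codes be?'' arXiv:1807.01064.

\bibitem{CaiSchwartz} H. Cai and M. Schwartz, ``A bound on the minimal field size of LRCs, and cyclic MR codes that attain it,'' arXiv:2201.00344.

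\bibitem{GGY} S. Gopi, V. Guruswami, and S. Yekhanin, ``Maximally recoverable LRCs: A field size lower bound and constructions for few heavy parities,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, no. 10, 2020.

\bibitem{Thommesen} C. Thommesen, ``The existence of binary linear concatenated codes with Reed--Solomon outer codes which asymptotically meet the Gilbert--Varshamov bound,'' \emph{IEEE Trans. Inf. Theory}, vol. 29, no. 6, pp. 850--853, 1983.

\bibitem{BMS} J. Balogh, R. Morris, and W. Samotij, ``Independent sets in hypergraphs,'' \emph{J. Amer. Math. Soc.}, vol. 28, pp. 669--709, 2015.

\bibitem{ST} D. Saxton and A. Thomason, ``Hypergraph containers,'' \emph{Invent. Math.}, vol. 201, pp. 925--992, 2015.

\bibitem{RW} O. Roche-Newton and A. Warren, ``Arcs in $\F_q^2$,'' arXiv:2003.03656.

\bibitem{Nenadov} R. Nenadov, ``The number of arcs in $\F_q^2$ of a given cardinality,'' arXiv:2410.21818.

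\bibitem{CLNZ} Y. Chen, X. Liu, J. Nie, and J. Zeng, ``Random Tur\'an and counting results for general position sets over finite fields,'' arXiv:2309.07744.

\bibitem{CNYZ} Y. Chen, J. Nie, J. Yu, and W. Zhang, ``Maximum in-general-position set in a random subset of $\F_q^d$,'' preprint.

\bibitem{LNZ} J. Lim, J. Nie, and J. Zeng, ``Evasive sets, twisted varieties, and container-clique trees,'' arXiv:2507.07594.

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed. Wiley, 2016.

\bibitem{NP} R. Nenadov and H. T. Pham, ``Short proof of the hypergraph container theorem,'' arXiv:2408.08514.

\end{thebibliography}

\end{document}
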